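\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rem0}[thm0]{Remark}

\title{Pencils from a single dihedral cover of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
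We show that one dihedral cover of $\PP^2$ branched at $2C_1+nC_2$, with $n$ above an explicit bound, forces an infinite dihedral cover, whatever the singularities of the curves. If $C_2$ is irreducible and avoids the singular points of $C_1$, it also forces a pencil containing both curves, and the best possible bound is asymptotic to the square of the total degree.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C=C_1+C_2\subset\PP^2$ be a reduced complex curve of degree $d$, where $C_i=\{F_i=0\}$ has degree $d_i>0$ and $d_1$ is even. Artal, Cogolludo and Tokunaga \cite[Theorem~1]{ACT} proved that if $D_{2n}$-covers branched at $2C_1+nC_2$ exist for sufficiently many odd $n$, then they exist for every $n$, and
\begin{equation}\label{eq:pencil}
F_2=G_1^2-G_2^2F_1
\end{equation}
for some forms $G_1,G_2$. Thus $C$ lies in the pencil spanned by $G_1^2$ and $G_2^2F_1$. Apart from conditions that the existence of a cover already implies, they assume that:
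\begin{enumerate}[(a)]
\item $C_1$ is irreducible and its singularities are simple;
\item $C_2$ is irreducible;
\item $C_2\cap\Sing(C_1)=\emptyset$.
\end{enumerate}
We ask how large a \emph{single} $n$ must be for this conclusion to hold, and what remains true without (a), (b) and (c).

We first fix the terminology. Throughout, $n\geq3$ is an integer of either parity, and $D_{2n}$ is the dihedral group generated by a reflection $\sigma$ and a rotation $\tau$ of order $n$. A \emph{$D_{2n}$-cover branched at $2C_1+nC_2$} is a finite Galois morphism $X\to\PP^2$ from a normal surface, with group $D_{2n}$ and branch locus $C$, whose inertia groups are generated by reflections along $C_1$ and by $\tau$ along $C_2$. If $n$ is odd or $C_1$ is irreducible, this only says that the ramification indices are $2$ and $n$. We say that $(C_1,C_2)$ is of \emph{infinite dihedral type} if there is an epimorphism
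\[
\pi_1(\PP^2\setminus C)\twoheadrightarrow\ZZ_2*\ZZ_2=\ZZ\rtimes\{\pm1\}
\]
that maps the meridians of $C_1$ to reflections and those of $C_2$ to translations, not all trivial. Finally, put
\[
\beta:=d_2(d-6)+4 .
\]

Our first result needs only one cover and does not use (a).

\begin{thm0}\label{thm:main}
Assume {\rm(b)} and {\rm(c)}. If a $D_{2n}$-cover branched at $2C_1+nC_2$ exists for one $n>\beta$, then such covers exist for all $n\geq3$, and \eqref{eq:pencil} holds for some forms $G_1,G_2$.
\end{thm0}

The bound is exact when $C_2$ is a line and $d_1\geq4$, and it is asymptotically optimal in terms of $d$, even if (a) is assumed.

\begin{thm0}\label{thm:sharp}
For each of the following triples there are curves satisfying {\rm(a)}, {\rm(b)} and {\rm(c)} that have a $D_{2n}$-cover branched at $2C_1+nC_2$, although \eqref{eq:pencil} has no solution and $\pi_1(\PP^2\setminus C)$ does not surject onto $\ZZ_2*\ZZ_2$:
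\begin{enumerate}[\rm(1)]
\item $(d_1,d_2,n)=(2k,\,1,\,2k-1)$ with $k\geq2$; here $n=\beta$;
\item $(d_1,d_2,n)=(2e,\,e^2+1,\,e^4-1)$ with $e\geq2$ even; here $d=(e+1)^2$.
\end{enumerate}
\end{thm0}

\begin{cor0}\label{cor:asym}
Let $N(d)$ be the least integer that can replace $\beta$ in Theorem~{\rm\ref{thm:main}} for all curves of total degree at most $d$. Then, for $d\geq9$,
\[
d^2-12d^{3/2}\leq N(d)\leq(d-4)^2 .
\]
\end{cor0}

We next remove all three hypotheses. For $P\in\Sing(C_1)$, let $\cA_P$ be the torsion subgroup of the first homology of the double cover of $S^3$ branched along the link of $(C_1,P)$. Let $r$ be the least common multiple of the exponents of the groups $\cA_P$ with $P\in C_2$. Thus $r=1$ under (c), and $r\mid6$ if the singular points of $C_1$ lying on $C_2$ are nodes and ordinary cusps. Let $q$ be the irregularity of a resolution of the double plane branched along $C_1$. By a theorem of Zariski \cite{Za}, $q=0$ if $C_1$ is irreducible.

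\begin{thm0}\label{thm:general}
Let $C_1$ and $C_2$ be arbitrary. Suppose that a $D_{2n}$-cover branched at $2C_1+nC_2$ exists for one $n\geq2^{d(d-1)/2}$. Then:
\begin{enumerate}[\rm(1)]
\item $(C_1,C_2)$ is of infinite dihedral type;
\item there are an integer $m\geq1$ and a non-empty union $C_2'$ of components of $C_2$ such that $D_{2l}$-covers branched at $2C_1+lC_2'$ exist for all $l\geq3$ prime to $m$;
\item if $q=0$ or {\rm(c)} holds, some non-constant divisor of a power of $F_2$ equals $G_1^2-G_2^2F_1$, with $G_1$ and $G_2F_1$ coprime.
\end{enumerate}
If $C_2$ is irreducible, it suffices that $n>r\beta$, or that $n^2>2^{d_1(d_1-1)+1}\beta$.
\end{thm0}

\begin{rem0}
Both the weaker conclusion and a larger bound are unavoidable in Theorem~\ref{thm:general}. Without (c), one cannot take $m=1$, the power in (3) is needed, and (3) may fail if $q>0$ (Example~\ref{ex:conclusion}). Moreover, no quadratic bound suffices without (c) (Example~\ref{ex:cubic}). Without (b), no polynomial bound suffices, even for smooth $C_1$ (Example~\ref{ex:exp}). We do not determine the optimal bound in Theorem~\ref{thm:general}. In particular, we do not know whether (b) alone allows a polynomial one.
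\end{rem0}

The idea of studying the divisibility of $C_2^+-C_2^-$, the difference of the two curves over $C_2$ in the double plane, comes from \cite{To,ACT}. When $C_1$ is a smooth conic, the possible values of $n$ were determined in \cite{AT}. A criterion using one cover is proposed in Remark~3 of the arXiv version of \cite{ACT}, but it needs a correction when $C_1$ is singular; see Remark~\ref{rem:correct}.

The closest later work is that of Artal, Cogolludo and Libgober \cite{ACL}. For curves with arbitrary singularities, they show that the depth of a character of order two and pure weight two is the rank of a group of relations $fU^2-gV^2=h$. The passage from (1) to (3) in Theorem~\ref{thm:general} for $q=0$ is essentially contained in their work. See \cite{CE} for the general problem of realizing epimorphisms onto orbifold groups by pencils. These results start from an infinite quotient or from cohomology in characteristic zero. Our contribution is the explicit passage from one finite quotient, together with its sharpness.

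\section{Preliminaries}

\subsection{The double plane}
Write $d_1=2k$. Let $\delta:Z\to\PP^2$ be the double cover $w^2=F_1$, let $\iota$ be its involution, and let $H$ be the pull-back of a line. The surface $Z$ is normal, and its singular points correspond bijectively to those of $C_1$. We have $K_Z\sim(k-3)H$. The sections of $\cO_Z(jH)$ are the expressions $U+Vw$, where $U$ and $V$ are forms of degrees $j$ and $j-k$. We write $\Cl(Z)$ for the group of Weil divisors modulo linear equivalence.

Let $\mu:\tilde Z\to Z$ be the minimal resolution. We use Mumford's intersection theory \cite{Mu1}. For a Weil divisor $E$ with strict transform $\tilde E$, there is a unique exceptional $\QQ$-divisor $\Xi$ such that $\mu^*E:=\tilde E+\Xi$ is orthogonal to all exceptional curves. If $E$ is effective, so is $\Xi$. The formula
\[
E\cdot E':=\mu^*E\cdot\mu^*E'=\mu^*E\cdot\tilde E'
\]
defines an $\iota$-invariant $\QQ$-valued pairing on $\Cl(Z)$.

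The link of the point of $Z$ over $P\in\Sing(C_1)$ is the double cover of $S^3$ branched along the link of $(C_1,P)$. Hence $\cA_P$ is the cokernel of the intersection matrix of the exceptional curves over $P$, see \cite{Mu1}. Its exponent therefore clears the denominators of the part of $\Xi$ lying over $P$. Consequently
\begin{equation}\label{eq:int}
r\,E\cdot\Gamma\in\ZZ\quad\text{for all $E\in\Cl(Z)$ and all curves $\Gamma\subset\delta^{-1}(C_2)$.}
\end{equation}
Put $t:=\prod_{P\in\Sing(C_1)}|\cA_P|$. Up to sign, this is the determinant of the intersection matrix of all exceptional curves.

\begin{lem}\label{lem:t}
$t\leq2^{d_1(d_1-1)}$.
\end{lem}

\begin{proof}
Take general affine coordinates $(x,y)$. For a singular point $P=(x_0,y_0)$, let $y_i(x)$ be the Puiseux roots of $F_1(x,y,1)$ that tend to $y_0$ as $x\to x_0$, and put $c_P=\sum_{i\neq j}\ord_{x_0}(y_i-y_j)$. The discriminant with respect to $y$ has degree at most $d_1(d_1-1)$, so $\sum_Pc_P\leq d_1(d_1-1)$.

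The link of $(C_1,P)$ is the closure of the braid traced by the $y_i$ over a small circle around $x_0$. The argument of each $y_i-y_j$ increases strictly along this circle. So all crossings have the same sign, and we obtain a connected diagram with $c_P$ crossings.

The Goeritz matrix of the diagram presents the first homology of the double branched cover \cite[Chapter~9]{Li}. It has the form $JSJ^{T}$, where $S$ is a diagonal $c_P\times c_P$ matrix of signs and $J$ is the oriented incidence matrix of a checkerboard graph with one row deleted. All minors of $J$ are $0$ or $\pm1$. By the Cauchy--Binet formula, the $j\times j$ minors of $JSJ^T$ have absolute value at most $\binom{c_P}{j}$. The order of the torsion of the cokernel divides every non-zero minor of maximal size. Thus $|\cA_P|\leq2^{c_P}$.
\end{proof}

\subsection{Dihedral covers}
Let $B_1,\dots,B_s$ be the irreducible components of $C_2$, of degrees $b_1,\dots,b_s$. We say that $B_i$ \emph{splits} if $\delta^*B_i=B_i^++B_i^-$ with $B_i^-=\iota B_i^+\neq B_i^+$. In that case we put $\Delta_i:=B_i^+-B_i^-$.

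The following criterion goes back to Tokunaga \cite{To} for smooth double covers. Normal double covers are treated by Catanese and Perroni \cite{CP}. We include a proof of the form we need.

\begin{prop}\label{prop:crit}
A $D_{2n}$-cover branched at $2C_1+nC_2$ exists if and only if every $B_i$ splits and
\begin{equation}\label{eq:div}
a_1\Delta_1+\dots+a_s\Delta_s\sim nL
\end{equation}
for some Weil divisor $L$ and some integers $a_i$ prime to $n$. One may take $a_1=1$.
\end{prop}

\begin{proof}
Recall that a Kummer extension $\CC(Z)(\sqrt[n]{\psi})$ of degree $n$ has ramification index $n/\gcd(n,\ord_E\psi)$ along a prime divisor $E$.

Suppose that the cover $X$ exists. The fixed field of $\tau$ is $\CC(Z)$. Choose $\theta\in\CC(X)^*$ such that $\tau(\theta)/\theta$ is a primitive $n$-th root of unity. Then $\psi=\theta^n$ lies in $\CC(Z)$, the function $f=\theta\,\sigma(\theta)$ lies in $\CC(\PP^2)$, and $\psi\,\iota(\psi)=f^n$. Hence
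\[
\ord_E\psi+\ord_{\iota E}\psi\equiv0\pmod n
\]
for every $E$. Moreover, $\ord_E\psi$ is prime to $n$ if $E$ lies over $C_2$, and is divisible by $n$ otherwise. Since $n\geq3$, no $E$ over $C_2$ is $\iota$-invariant. Now \eqref{eq:div} holds with $a_i=\ord_{B_i^+}\psi$.

Conversely, let $\dv\psi=\sum a_i\Delta_i-nL$. The norm $\psi\,\iota(\psi)$ has divisor $-n\delta_*L$ on $\PP^2$. So $\delta_*L$ has degree zero, and $\psi\,\iota(\psi)=f^n$ for some $f\in\CC(\PP^2)$. Adjoining $\theta=\sqrt[n]{\psi}$ gives a cyclic extension of $\CC(Z)$ of degree $n$, totally ramified along the $B_i^\pm$ and unramified along all other curves. The rule $\theta\mapsto f/\theta$ extends $\iota$ to an involution that inverts the cyclic group. The normalization of $\PP^2$ in this field is the required cover.

To obtain $a_1=1$, multiply \eqref{eq:div} by an inverse of $a_1$ modulo $n$ and change $L$.
\end{proof}

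\section{Numerical restrictions on $D_{2n}$-covers}

In this section all the $B_i$ are assumed to split. Define
\[
m_{ij}:=-\Delta_i\cdot B_j^+=-\tfrac12\,\Delta_i\cdot\Delta_j,
\qquad \eta:=\det(m_{ij}).
\]
Since $\Delta_i\cdot H=0$, the Hodge index theorem on $\tilde Z$ shows that $(m_{ij})$ is positive semidefinite. It also shows that $\eta=0$ if and only if $\mu^*\Delta$ is numerically trivial for some $\Delta=\sum c_i\Delta_i$ with integers $c_i$ not all zero.

\begin{lem}\label{lem:adj}
$0\leq\eta\leq\prod_{i}\bigl(b_i(d_1+b_i-6)+4\bigr)$. In particular, $\eta\leq\beta$ if $C_2$ is irreducible.
\end{lem}

\begin{proof}
Put $\Gamma=B_i^+$ and $b=b_i$. From $\Gamma+\iota\Gamma\sim bH$ and $H\cdot\Gamma=b$ we get $m_{ii}=b^2-2\Gamma^2$. Write $\mu^*\Gamma=\tilde\Gamma+\Xi$ with $\Xi\geq0$. Then $\tilde\Gamma\cdot\Xi\geq0$, and $K_{\tilde Z}\cdot\Xi\geq0$ because $\mu$ is minimal. By adjunction,
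\[
(k-3)b+\Gamma^2=(K_{\tilde Z}+\tilde\Gamma)\cdot\mu^*\Gamma
\geq(K_{\tilde Z}+\tilde\Gamma)\cdot\tilde\Gamma\geq-2 .
\]
Thus $m_{ii}\leq b^2+(d_1-6)b+4$. Hadamard's inequality $\eta\leq\prod m_{ii}$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:key}
If a $D_{2n}$-cover branched at $2C_1+nC_2$ exists, then
\[
r^s\eta\in n\ZZ\qquad\text{and}\qquad 2^s\,t\,\eta\in n^2\ZZ .
\]
\end{prop}

\begin{proof}
Take a relation \eqref{eq:div} with $a_1=1$. By \eqref{eq:int}, the matrix $(rm_{ij})$ is integral and
\[
\sum_ia_i\,rm_{ij}=-n\,(rL\cdot B_j^+)\in n\ZZ\qquad(1\leq j\leq s).
\]
So adding multiples of the other rows to the first makes the first row divisible by $n$. This proves the first assertion.

By \eqref{eq:div}, the Gram determinant of $L,\Delta_2,\dots,\Delta_s$ is $(-2)^s\eta/n^2$. Consider on $\tilde Z$ the strict transforms of these divisors together with all exceptional curves. The Gram determinant of this family is an integer. It does not change when the strict transforms are replaced by the pull-backs, so it equals $\pm2^st\eta/n^2$.
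\end{proof}

\begin{rem}\label{rem:correct}
Assume (a), (b) and (c), and put $\nu=\Delta_1^2=-2\eta$. Remark~3 of the arXiv version of \cite{ACT} asserts that one cover with $n^2\nmid\nu$ implies \eqref{eq:pencil}. This amounts to saying that $n^2\mid\nu$ whenever a cover exists. That is true if $L$ is Cartier, but in Example~\ref{ex:line} we have $\nu=-2n$. The valid conditions are $2n\mid\nu$ and $n^2\mid t\nu$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Without (a), the surface $\tilde Z$ need not be simply connected, or even regular. We pass from numerical to linear equivalence by restricting to the ramification curve instead. In the next two lemmas all the $B_i$ split, and $\Delta=\sum c_i\Delta_i$ with integers $c_i$ not all zero.

\begin{lem}\label{lem:van}
If {\rm(c)} holds and $\mu^*\Delta$ is numerically trivial, then $\Delta\sim0$.
\end{lem}

\begin{proof}
By (c), $\Gamma=\sum c_iB_i^+$ is a Cartier divisor, and $\Delta=\Gamma-\iota\Gamma$. The involution $\iota$ is the identity on the Cartier divisor $R=\{w=0\}\sim kH$. Therefore $\cO_Z(\Delta)|_R\cong\cO_R$, and there is an exact sequence
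\[
0\to\cO_Z(\Delta-R)\to\cO_Z(\Delta)\to\cO_R\to0 .
\]
The divisor $R-\Delta$ is numerically equivalent to $kH$, so it is ample. Mumford's vanishing theorem \cite[Theorem~2]{Mu2} gives $H^1(\mathcal L^{-1})=0$ for every ample line bundle $\mathcal L$ on a normal complex projective surface. Hence the section $1$ of $\cO_R$ lifts, and $\Delta$ is linearly equivalent to an effective divisor. That divisor is zero because $\Delta\cdot H=0$.
\end{proof}

\begin{lem}\label{lem:eq}
Suppose that $\Delta\sim0$, and let $\Phi$ be an equation of $\sum|c_i|B_i$. Then $\Phi^2=U^2-V^2F_1$ for some forms $U$ and $V\neq0$ such that $U$ and $VF_1$ are coprime.
\end{lem}

\begin{proof}
After exchanging $B_i^+$ and $B_i^-$ where necessary, we may assume $c_i\geq0$. For $\Gamma=\sum c_iB_i^+$ we have $2\Gamma\sim\Gamma+\iota\Gamma\sim(\deg\Phi)H$. Thus $2\Gamma$ is the divisor of a section $U+Vw$, and $V\neq0$ since $\Gamma\neq\iota\Gamma$. After scaling, the norm $U^2-V^2F_1$ equals $\Phi^2$. An irreducible common factor of $U$ and $VF_1$ would be the equation of some $B_i$, and so would divide both $U$ and $V$. The section would then vanish on $B_i^-$, which it does not.
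\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curve $C_2$ splits by Proposition~\ref{prop:crit}, and $r=s=1$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:adj}, $\eta$ is a multiple of $n$ with $0\leq\eta\leq\beta<n$. Hence $\eta=0$, and $\Delta_1\sim0$ by Lemma~\ref{lem:van}. Proposition~\ref{prop:crit} with $L=0$ now gives covers for all $n\geq3$.

Lemma~\ref{lem:eq} gives $(U+F_2)(U-F_2)=V^2F_1$, and the two factors on the left are coprime. By unique factorization,
\[
U+F_2=2F'G'^2,\qquad U-F_2=2F''G''^2,\qquad F'F''=F_1 .
\]
So $F_2=F'G'^2-F''G''^2$. If neither $F'$ nor $F''$ were constant, a common zero of them would be a singular point of $C_1$ lying on $C_2$. Therefore one of them is constant. Absorbing constants and signs into $G'$ and $G''$ yields \eqref{eq:pencil}.
\end{proof}

\section{Fundamental groups and arbitrary curves}

\begin{prop}\label{prop:inf}
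Assume that all the $B_i$ split. Then each of the statements {\rm(1)} and {\rm(2)} of Theorem~{\rm\ref{thm:general}} is equivalent to $\eta=0$, and $\eta=0$ implies statement {\rm(3)}.
\end{prop}

\begin{proof}
Suppose that $\eta=0$, and choose $\Delta=\sum c_i\Delta_i\neq0$ with $\mu^*\Delta$ numerically trivial. After replacing $\Delta$ by a multiple, $\mu^*\Delta$ is an integral divisor whose class lies in $\Pic^0(\tilde Z)$. This group is divisible. Pushing forward, we get $\Delta\in l\Cl(Z)$ for every $l\geq1$. Proposition~\ref{prop:crit} then gives (2), with
\[
C_2'=\sum_{c_i\neq0}B_i,\qquad m=\prod_{c_i\neq0}|c_i| .
\]
If $q=0$, then $\Pic^0(\tilde Z)=0$ and $\Delta\sim0$. If (c) holds, then $\Delta\sim0$ by Lemma~\ref{lem:van}. In both cases Lemma~\ref{lem:eq} gives (3).

Conversely, assume (2). Proposition~\ref{prop:key}, applied to $C_2'$ and to large $l$, shows that a principal minor of $(m_{ij})$ vanishes. As the matrix is positive semidefinite, $\eta=0$.

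To see that (2) implies (1), put $G=\pi_1(\PP^2\setminus C)$ and let $\varepsilon:G\to\{\pm1\}$ be the monodromy of $\delta$. Let $Q$ be the abelian group with generators $[g]$, $g\in G$, and relations $[gh]=[g]+\varepsilon(g)[h]$. It is finitely generated because $G$ is. For any abelian group $A$, homomorphisms $Q\to A$ correspond to homomorphisms $G\to A\rtimes\{\pm1\}$ lifting $\varepsilon$.

Let $\gamma$ be a meridian of a component of $C_2'$. For infinitely many $l$, some homomorphism $Q\to\ZZ/l$ maps $[\gamma]$ to a generator. So $[\gamma]$ has infinite order, and some homomorphism $Q\to\ZZ$ does not kill it. The corresponding map $G\to\ZZ\rtimes\{\pm1\}$ sends the meridians of $C_1$ to reflections, those of $C_2$ to translations, and $\gamma$ to a non-trivial translation. Its image is an infinite dihedral group, which proves (1).

Finally, assume (1). Reduce the epimorphism modulo any $l\geq3$ prime to the non-zero translation lengths of the meridians. The Grauert--Remmert extension theorem then gives the covers in (2).
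\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
All the $B_i$ split by Proposition~\ref{prop:crit}, so by Proposition~\ref{prop:inf} it suffices to show that $\eta=0$. Suppose that $\eta>0$. For $b\geq1$ we have
\[
2\bigl(b(d_1+b-6)+4\bigr)<2b(d_1+b)\leq2^{b}\,2^{d_1+b-1}\leq2^{2d_1b}.
\]
Proposition~\ref{prop:key} and Lemmas~\ref{lem:t} and \ref{lem:adj} therefore give
\[
n^2\leq2^st\eta<2^{d_1(d_1-1)+2d_1d_2}\leq2^{d(d-1)} .
\]
When $s=1$, they also give $n\leq r\beta$ and $n^2\leq2^{d_1(d_1-1)+1}\beta$. So each of the hypotheses on $n$ leads to a contradiction.
\end{proof}

\section{Examples}

We use two standard facts. First, a plane curve whose singular points are all isolated and unibranch is irreducible. Second, consider a linear system on $Z$ without fixed components that contains $E+\delta^*\ell$ for a fixed $E$ and every line $\ell$. It is not composed with a pencil, so by Bertini's theorem its general member $\Gamma$ is a prime divisor. If $\Gamma\not\sim\iota\Gamma$, then $\delta(\Gamma)$ is a split irreducible curve of degree $H\cdot\Gamma$.

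\begin{exmple}\label{ex:line}
Let $k\geq2$, let $A$ be a general form of degree $k$, and put
\[
F_1=A^2-xy^{2k-1},\qquad F_2=x .
\]
By Bertini's theorem, $C_1$ is smooth outside $A=xy=0$. It is smooth at the points $A=x=0$, and has type $\bbA_{2k-2}$ at the points $A=y=0$. So (a), (b) and (c) hold.

Let $X^\pm$ and $Y^\pm$ be the curves $w=\pm A$ over $x=0$ and $y=0$. The divisor of $w-A$ is $X^++(2k-1)Y^+$, whence
\[
X^+-X^-\sim(2k-1)(Y^--Y^+).
\]
By Proposition~\ref{prop:crit} there is a cover with $n=2k-1=\beta$. Since $X^+\cdot X^-=k$ and $(X^+)^2=1-k$, we have $\eta=n$.
\end{exmple}

\begin{exmple}\label{ex:main}
Cogolludo \cite{Co} studied the pull-back, under a Kummer cover, of a conic inscribed in the coordinate triangle. We use a less symmetric monomial map. We then obtain relations in the class group by writing one polynomial in two ways as a square minus a monomial. This is the device used by Flynn \cite{Fl} and Lepr\'evost \cite{Le} to produce torsion on hyperelliptic Jacobians.

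Let $e\geq2$ be even, and put
\begin{gather*}
M_1=x^{e-1}y,\qquad M_2=y^{e-1}z,\qquad M_3=z^e,\\
F_1=M_1^2+M_2^2+M_3^2-2M_1M_2-2M_2M_3-2M_3M_1 .
\end{gather*}
With $A_i=M_1+M_2+M_3-2M_i$ we have
\begin{equation}\label{eq:three}
F_1=A_1^2-4y^{e-1}z^{e+1}=A_2^2-4x^{e-1}yz^e=A_3^2-4x^{e-1}y^ez .
\end{equation}

\begin{claim}
The curve $C_1$ satisfies {\rm(a)}.
\end{claim}

\begin{proof}
On $xyz\neq0$ the map $[M_1:M_2:M_3]$ is \'etale and $C_1$ is the preimage of a smooth conic, so $C_1$ is smooth there. Its remaining points are $[1:0:0]$, $[0:1:0]$ and the points $[0:\zeta:1]$ with $\zeta^{e-1}=1$.

At $[0:\zeta:1]$, the functions $A_2$ and $x$ are local coordinates. By \eqref{eq:three} the point has type $\bbA_{e-2}$ (it is smooth if $e=2$).

At $[1:0:0]$, the functions $u=A_1$ and $z$ are local coordinates, and $y(1-y^{e-2}z)=z^e-u$. Give $z$ weight $1$ and $u$ weight $(e^2+1)/2>e$. The initial part of $F_1=u^2-4y^{e-1}z^{e+1}$ is $u^2-4z^{e^2+1}$, so the type is $\bbA_{e^2}$.

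At $[0:1:0]$, the functions $u=A_1$ and $x$ are local coordinates, and $z(1+z^{e-1})=u+x^{e-1}$. Give $x$ weight $1$ and $u$ weight $(e^2-1)/2>e-1$. The initial part of $F_1=u^2-4z^{e+1}$ is $u^2-4x^{e^2-1}$, so the type is $\bbA_{e^2-2}$.

All these singularities are simple, and they are unibranch because $e$ is even.
\end{proof}

The three coordinate lines split. Put
\begin{gather*}
X^+=\{x=0,\ w=M_3-M_2\},\qquad Y^+=\{y=0,\ w=-M_3\},\\
T^+=\{z=0,\ w=-M_1\},
\end{gather*}
and let $X^-,Y^-,T^-$ be their images under $\iota$. Over $[0:0:1]$ we have $w=1$ on $X^+$ and $w=-1$ on $Y^+$. Hence $X^+\cap Y^+=\emptyset$ and $X^+\cdot Y^-=1$. For $\Delta_X=X^+-X^-$ and $\Delta_Y=Y^+-Y^-$ this gives $\Delta_X\cdot\Delta_Y=-2$.

By \eqref{eq:three}, the sections $w+A_3$ and $w+A_1$ of $\cO_Z(eH)$ have divisors
\[
(e-1)X^++eY^-+T^+\qquad\text{and}\qquad(e-1)Y^++(e+1)T^- .
\]
Since $Y^++Y^-\sim T^++T^-\sim H$, we deduce
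\begin{equation}\label{eq:rel}
(e-1)X^++T^+\sim eY^+,\qquad(e-1)Y^++H\sim(e+1)T^+ .
\end{equation}
Put $a=e^2-1$ and $b=e^2+1$. Eliminating $T^+$ gives
\begin{equation}\label{eq:free}
aX^++H\sim bY^+ ,
\end{equation}
and hence $a\Delta_X\sim b\Delta_Y$. The integers $a$ and $b$ are coprime. Choose $a',b'$ with $aa'+bb'=1$ and put $L=a'\Delta_Y+b'\Delta_X$. Then
\begin{equation}\label{eq:L}
\Delta_X\sim bL,\qquad\Delta_Y\sim aL,\qquad L^2=-\frac2{ab}.
\end{equation}

As $X^+$ and $Y^+$ are disjoint, \eqref{eq:free} shows that $|bY^+|$ has no base points. Its general member $\Gamma$ is a prime divisor that avoids the singular points of $Z$, and
\[
\Gamma-\iota\Gamma\sim abL=(e^4-1)L\not\sim0 .
\]
So $C_2=\delta(\Gamma)$ has degree $e^2+1$ and satisfies (b) and (c), and $\eta=e^4-1$. By Propositions~\ref{prop:crit} and \ref{prop:key}, a $D_{2n}$-cover branched at $2C_1+nC_2$ exists exactly when $n$ divides $e^4-1$.
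\end{exmple}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take Examples~\ref{ex:line} and \ref{ex:main}. In both, $d_2$ is odd, which rules out \eqref{eq:pencil}. Also $\gcd(d_1,d_2)=1$, so $H_1(\PP^2\setminus C;\ZZ)$ is cyclic. It therefore cannot surject onto the abelianization $\ZZ_2\times\ZZ_2$ of $\ZZ_2*\ZZ_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
A pair of total degree at most $d$ has $d_2\leq d-2$, so $\beta\leq(d-2)(d-6)+4=(d-4)^2$. For the lower bound, let $e$ be the largest even integer with $(e+1)^2\leq d$. Then $e\geq2$ and $e>\sqrt d-3$. By Theorem~\ref{thm:sharp},
\[
N(d)\geq e^4-1\geq(\sqrt d-3)^4-1\geq d^2-12d^{3/2}.\qedhere
\]
\end{proof}

The remaining examples concern Theorem~\ref{thm:general}.

\begin{exmple}\label{ex:cubic}
Keep the curve $C_1$ of Example~\ref{ex:main}. By \eqref{eq:rel},
\[
(e-1)X^++H\sim eY^++T^- ,
\]
so this linear system has no fixed component. Its general member $\Gamma$ is prime, and $\Gamma-\iota\Gamma\sim(e-1)(e^2+1)L$ by \eqref{eq:L}. For $C_2=\delta(\Gamma)$, conditions (a) and (b) hold, $d=3e+1$, and $\eta\neq0$. By Proposition~\ref{prop:inf} the pair is not of infinite dihedral type. Yet it has a cover with $n=(e-1)(e^2+1)$, which is asymptotic to $d^3/27$.
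\end{exmple}

\begin{exmple}\label{ex:exp}
Let $s=2k-1\geq3$ and $F_1=A^2-\ell_0\ell_1\cdots\ell_s$, where the $\ell_i$ are general linear forms and $A$ is a general form of degree $k$. By Bertini's theorem $C_1$ is smooth. Put $\Lambda_i^\pm=\{\ell_i=0,\ w=\pm A\}$ and $E_i=\Lambda_i^+-\Lambda_i^-$. For $i\neq j$,
\[
\Lambda_i^+\cdot\Lambda_j^+=1,\qquad\Lambda_i^+\cap\Lambda_j^-=\emptyset,\qquad
\Lambda_i^+\cdot\Lambda_i^-=k,\qquad(\Lambda_i^+)^2=1-k .
\]
The matrix $(-E_i\cdot\Lambda_j^+)_{1\leq i,j\leq s}$ has $s$ on the diagonal and $-1$ elsewhere. It is non-singular, so $E_1,\dots,E_s$ are numerically independent.

From $\sum_{j=0}^s\Lambda_j^\pm\sim kH$ we obtain
\[
N_i^\pm:=\Lambda_i^\pm+(k-1)H\sim\sum_{j\neq i}\Lambda_j^\mp ,
\]
so $|N_i^\pm|$ has no base points. For $1\leq i\leq s$, let $B_i^+$ be a general member of $|2N_i^++N_{i+1}^-|$, where the index $s+1$ means $1$. Then $\Delta_i\sim2E_i-E_{i+1}$. This substitution has determinant $2^s-1$, so the $\Delta_i$ are numerically independent. Hence the curves $B_i=\delta(B_i^+)$ are distinct split curves of degree $3s$, and $\eta\neq0$ for $C_2=B_1+\dots+B_s$. On the other hand,
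\[
\sum_{i=1}^s2^{s-i}\Delta_i\sim(2^s-1)E_1 .
\]
Thus $(C_1,C_2)$ has total degree $d=3s^2+s+1$ and a cover with $n=2^s-1$, but it is not of infinite dihedral type.
\end{exmple}

\begin{exmple}\label{ex:conclusion}
Let $C_2$ be a smooth conic, $p$ an odd prime, $A$ a general form of degree $p$, and $F_1=A^2-F_2^p$. For $p=3$ this is Zariski's six-cuspidal sextic. The singular points of $C_1$ have type $\bbA_{p-1}$, so (a) and (b) hold. The divisor of $w-A$ shows that $p\Delta_1\sim0$, so covers exist for all $n$ prime to $p$. Since $d_1>2d_2$, equation \eqref{eq:pencil} has no solution, and $\Delta_1\not\sim0$ by Lemma~\ref{lem:eq}. As $q=0$, the group $\Cl(Z)$ is finitely generated. Its element $\Delta_1$ of order $p$ is then not divisible by large powers of $p$, and there is no cover for such $n$. So both conclusions of \cite[Theorem~1]{ACT} fail without (c).

Finally, let $F_1=F_1(x,y)$ define four concurrent lines, and let $C_2$ be a fifth line through their common point. Then $Z$ is a cone over the elliptic curve $E:w^2=F_1(x,y)$, and $\Delta_1$ is the pull-back of $P-\iota P$ for some $P\in E$. Since $\Pic^0(E)$ is divisible, covers exist for all $n$. Suppose that $F_2^j=G_1^2-G_2^2F_1$ with $j\geq1$ and $G_1$, $G_2F_1$ coprime. Then $G_1+G_2w$ has divisor $jB_1^+$ or $jB_1^-$, so $j\Delta_1\sim0$. Restricting to the preimage of a general line, which is a copy of $E$, shows that $P-\iota P$ is torsion. This happens for only countably many choices of $C_2$.
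\end{exmple}

\end{document}
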